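# A short proof of the Friedl–Powell obstruction to concordance with the Hopf link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl and Powell defined Casson–Gordon invariants of two-component links with linking number one. They proved that, for a link topologically concordant to the Hopf link, these invariants vanish on the characters that annihilate a suitable metaboliser. We give a short, self-contained proof of the full theorem. Their injectivity theorem is replaced by a comparison of matrix ranks over commutative rings, and the metaboliser comes from a single duality square.

## 1. Previous work and what is new

The theorem of §2 is due to Friedl and Powell [FP14, Theorems 1.2 and 3.5]. It is the analogue for links of the theorem of Casson and Gordon [CG]. Kim [K] extended it to Whitney tower and grope concordances of height 3.5; we do not treat that extension.

These are the two proofs I know. Both rely on the injectivity theorem of a separate paper [FP12], whose proof uses Strebel's theorem, the residual finiteness of finitely generated metabelian groups, and Maschke's theorem.

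What is new here is the proof. It keeps the Casson–Gordon outline and replaces all three technical parts of [FP14].

| Task | In [FP14] (arXiv numbering) | Here |
|---|---|---|
| Twisted acyclicity | The injectivity theorem, induced representations and chain homotopy lifting (2.1, 3.1, proved in [FP12]) | Two rank comparisons (Proposition 2) |
| The metaboliser | Two relative linking pairings and an analysis of torsion subgroups (2.3–2.9) | One duality square (Step 1) |
| Extending characters | Compatible splittings, transfer maps and the absence of $p$-torsion (2.9–2.12) | Excision and divisibility (Step 2) |

Two observations account for this.

- Modulo $q$, a character of $q$-power order is trivial. The twisted chain complex of the finite cover then becomes the chain complex of the universal abelian cover of the *base*, where the homology is under control.
- The metaboliser can be defined as a kernel on the whole homology group, and its annihilator computed using cohomology relative to the Hopf end. No exact sequence then has to be split or restricted to torsion subgroups.

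Some ingredients are borrowed. Lemma 1 is standard; Viro [V, Appendix C] uses such rank comparisons to estimate twisted homology. Proposition 2(a) is classical, and passing through mod $q$ homology goes back to [CG, Lemma 4]. The planar surface in Step 3 is that of [FP14, Lemma 3.4]. Section 5 is the usual bordism argument of [CG].

No result of [FP12], [FP14] or [K] is used. Besides standard algebraic topology and bordism theory, we need two foundational facts:

- Locally flat surfaces in 4-manifolds have normal bundles [FQ, §9.3].
- Compact manifolds have the homotopy type of finite complexes [W]. By taking mapping cylinders, we may therefore treat the pairs below as finite CW pairs.

## 2. The statement

Homology has integer coefficients unless others are shown. Let $L\subset S^3$ be an ordered, oriented two-component link with linking number one. Let $X$ be its exterior, and let $X_0\cong T^2\times I$ be the exterior of the Hopf link with linking number one. Match meridians and longitudes to form
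$$M=X\cup_\partial -X_0,\qquad H_1(M)\cong\mathbb Z^3 .$$

Fix a prime $p$. A homomorphism $\varphi\colon H_1(M)\to\mathbb Z/p^m\oplus\mathbb Z/p^n$ is *admissible* if it sends the two meridians to $(1,0)$ and $(0,1)$. A hat denotes the cover determined by $\varphi$, or the preimage of a subspace in that cover. Put $\mathcal H=\ker\varphi\cong\mathbb Z^3$, and let $h\colon H_1(\hat M)\to\mathcal H$ be induced by the covering projection.

**The linking form.** Cut each torus of $\partial X$ into two annuli whose cores are meridians. This gives $\partial X=Y_a\cup Y_b$, where each of $Y_a,Y_b$ has one annulus on each torus. The groups $H_1(\hat Y_a)$ and $H_1(\hat Y_b)$ have the same image $J$ in $H_1(\hat X)$, and $H_0$ is always free. So the torsion subgroups of $H_1(\hat X,\hat Y_a)$ and $H_1(\hat X,\hat Y_b)$ are both identified with
$$G=\operatorname{Tors}\big(H_1(\hat X)/J\big).$$
The Bockstein of $\mathbb Z\to\mathbb Q\to\mathbb Q/\mathbb Z$, followed by Poincaré duality, is a map
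$$D_X\colon H^1(\hat X,\hat Y_b;\mathbb Q/\mathbb Z)\to H^2(\hat X,\hat Y_b)\cong H_1(\hat X,\hat Y_a)$$
with image $G$. The linking form $\lambda\colon G\times G\to\mathbb Q/\mathbb Z$ is given by
$$\lambda(D_Xu,\,y)=u(y).\tag{1}$$
Up to an irrelevant sign convention, this is the form of [FP14, §2.2]. A *metaboliser* is a subgroup $P\subset G$ with $P=P^\perp$.

**The invariant.** Let $q$ be a prime, possibly equal to $p$. Write $\mu_N\subset\mathbb C^\times$ for the $N$-th roots of unity, and put $\mu=\bigcup_l\mu_{q^l}$. Let $K=\mathbb C(\mathcal H)$ be the fraction field of $\mathbb C[\mathcal H]$, with its usual involution. Let $L^0(K)$ be the Witt group of hermitian forms over $K$.

Let $V$ be a compact oriented 4-manifold with a homomorphism $H_1(V)\to\mu\times\mathcal H\subset K^\times$. It has a twisted intersection form on $H_2(V;K)$ and an ordinary one on $H_2(V;\mathbb Q)$. Write $Q_K(V)$ and $Q_{\mathbb Q}(V)$ for their nonsingular quotients, and put
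$$d(V)=[Q_K(V)]-[K\otimes Q_{\mathbb Q}(V)]\in L^0(K).$$

Given $\chi\colon H_1(\hat M)\to\mu_{q^k}$, choose an isomorphism $\psi\colon H_1(T^3)\to\mathcal H$ with $\psi_*[T^3]=h_*[\hat M]$ in $H_3(\mathcal H)$. Choose also a power $r$ of $q$ and a manifold $V$ over $\mu\times\mathcal H$ with
$$\partial V=r\,(\hat M,\chi\times h)\ \sqcup\ -r\,(T^3,1\times\psi).\tag{2}$$
Then
$$\tau(L,\chi)=d(V)\otimes\tfrac1r\in L^0(K)\otimes\mathbb Z[1/q].$$
Friedl and Powell take $V$ over $\mu_{q^k}\times\mathcal H$. We check in §5 that all choices over $\mu\times\mathcal H$ give the same value, so this is their invariant.

**Theorem (Friedl–Powell).** *Suppose that $L$ is topologically (locally flatly) concordant to the Hopf link, and let $\varphi$ be admissible. Then $\lambda$ has a metaboliser $P$ with the following property. Let $q^k$ be any prime power, and let $\chi\colon H_1(\hat M)\to\mu_{q^k}$ be a character whose restriction to $H_1(\hat X)$ factors as*
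$$H_1(\hat X)\to H_1(\hat X,\hat Y_a)\xrightarrow{\ \delta\ }\mu_{q^k},$$
*with $\delta$ trivial on $P$. Then $\tau(L,\chi)=0$ in $L^0(\mathbb C(\mathcal H))\otimes\mathbb Z[1/q]$.*

## 3. Acyclicity of covers

**Lemma 1.** *Let $R\to S$ be a homomorphism of commutative integral domains, and let $C$ be a bounded complex of finitely generated free $R$-modules. If $H_*(S\otimes_RC)$ is $S$-torsion, then $H_*(C)$ is $R$-torsion.*

*Proof.* We have
$$\operatorname{rank}H_i(C)=\operatorname{rank}C_i-\operatorname{rank}\partial_i-\operatorname{rank}\partial_{i+1},$$
and likewise over $S$. A minor with nonzero image in $S$ is nonzero in $R$. So each $\partial_i$ has rank over $R$ at least as large as its rank over $S$. ∎

Write $\mathcal O_N=\mathbb Z[e^{2\pi i/N}]\subset\mathbb C$. If $N$ is a power of a prime $\ell$, the $N$-th cyclotomic polynomial vanishes at $1$ modulo $\ell$. Hence there is a ring homomorphism $\mathcal O_N\to\mathbb F_\ell$ that sends $\mu_N$ to $1$.

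**Proposition 2.** *Let $(U,B)$ be a finite CW pair with $U$ connected, $H_*(U,B)=0$, and $\Gamma=H_1(U)$ free abelian. Let $\hat U$ be the cover given by a subgroup $\mathcal H\subset\Gamma$ of finite index, and let $h\colon H_1(\hat U)\to\mathcal H$ be the induced map.*

*(a) If the index is a power of a prime $p$, then $H_*(\hat U,\hat B;\mathbb Q)=0$.*

*(b) If $N$ is a power of a prime $q$ and $\chi\colon H_1(\hat U)\to\mu_N$ is any character, then $H_*(\hat U,\hat B;\mathbb C(\mathcal H))=0$, where the coefficients are twisted by $\chi\times h$.*

*Proof.* (a) Let $e$ be the index. Decomposing the regular representation of $\Gamma/\mathcal H$ gives
$$H_*(\hat U,\hat B;\mathbb C)=\bigoplus_{\omega\colon\Gamma/\mathcal H\to\mu_e}H_*(U,B;\mathbb C_\omega).$$
The $\omega$-twisted chain complex of $(U,B)$ is defined over $\mathcal O_e$. Under $\mathcal O_e\to\mathbb F_p$ it becomes the untwisted complex $C_*(U,B;\mathbb F_p)$, which is acyclic. By Lemma 1, every summand vanishes.

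(b) Let $\tilde U$ be the universal abelian cover of $U$, and let $\tilde B$ be the preimage of $B$. Then $\bar C=C_*(\tilde U,\tilde B;\mathbb F_q)$ is a finite free complex over the domain $\mathbb F_q[\Gamma]$. Under the augmentation $\mathbb F_q[\Gamma]\to\mathbb F_q$ it becomes the acyclic complex $C_*(U,B;\mathbb F_q)$. By Lemma 1, $H_*(\bar C)$ is $\mathbb F_q[\Gamma]$-torsion.

The domain $\mathbb F_q[\Gamma]$ is finite over $\mathbb F_q[\mathcal H]$. So each of its nonzero elements divides a nonzero element of $\mathbb F_q[\mathcal H]$, namely the constant term of a monic equation of least degree that it satisfies. Thus $H_*(\bar C)$ is also $\mathbb F_q[\mathcal H]$-torsion.

Now let $C=C_*(\hat U,\hat B;\mathcal O_N[\mathcal H])$, twisted by $\chi\times h$. Under $\mathcal O_N[\mathcal H]\to\mathbb F_q[\mathcal H]$ the character $\chi$ becomes trivial. So $C$ becomes the relative mod $q$ chain complex of the cover of $\hat U$ given by $h$. That cover is $\tilde U$, so this complex is $\bar C$. By Lemma 1 again, $H_*(C)$ is $\mathcal O_N[\mathcal H]$-torsion. Therefore $C$ becomes acyclic over the field $\mathbb C(\mathcal H)\supset\mathcal O_N[\mathcal H]$. ∎

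## 4. Proof of the theorem

Let $E$ be the exterior of a concordance from $L$ to the Hopf link. Its boundary is $X\cup Z$, where
$$Z=(\partial X\times I)\cup X_0\simeq T^2 .$$
The Mayer–Vietoris sequence of $S^3\times I$, relative to either end, gives $H_*(E,X)=0=H_*(E,Z)$.

The product $\partial X\times I$ matches the meridians of the two links. It also matches their longitudes, because at either end the longitude of one component is the unique class on its torus that is homologous in $E$ to the other meridian. Hence
$$W=E\cup_{\partial X\times I}(X_0\times I)$$
is a cobordism from $M$ to the 3-torus $T=X_0\cup_\partial-X_0$.

Thicken either end of $W$ by $X_0\times I$ and excise. This gives
$$H_*(E,X)\cong H_*(W,M),\qquad H_*(E,Z)\cong H_*(W,T),\tag{3}$$
and the same holds in any cover of $W$. In particular $H_*(W,M)=0=H_*(W,T)$, so we may identify $H_1(M)=H_1(W)=H_1(T)$.

Thus $\varphi$ defines covers $\hat E\subset\hat W$, and $h$ extends to $H_1(\hat W)\to\mathcal H$. The cover $\hat T$ is a 3-torus, and $h$ restricts to an isomorphism $\psi\colon H_1(\hat T)\to\mathcal H$. The bordism $\hat W$ shows that $\psi_*[\hat T]=h_*[\hat M]$.

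### Step 1. The metaboliser

Using the exact sequence of the triple $(\hat E,\hat X,\hat Y_a)$, define
$$P=\ker\big(H_1(\hat X,\hat Y_a)\to H_1(\hat E,\hat Y_a)\big)=\partial H_2(\hat E,\hat X).$$
Let $D_E$ be the Bockstein followed by the duality isomorphism $H^2(\hat E,\hat Z)\cong H_2(\hat E,\hat X)$. Consider the square
$$
\begin{array}{ccc}
H^1(\hat E,\hat Z;\mathbb Q/\mathbb Z)&\xrightarrow{\ D_E\ }&H_2(\hat E,\hat X)\\[2pt]
\big\downarrow{\scriptstyle\,\mathrm{res}}&&\big\downarrow{\scriptstyle\,\partial}\\[2pt]
H^1(\hat X,\hat Y_b;\mathbb Q/\mathbb Z)&\xrightarrow{\ D_X\ }&H_1(\hat X,\hat Y_a).
\end{array}
$$
It commutes up to sign, because $\partial(w\cap[\hat E])=\pm\, w\cap[\hat X]$ for any cocycle $w$ that vanishes on $\hat Z$.

Proposition 2(a), applied to $(E,Z)$, gives $H^*(\hat E,\hat Z;\mathbb Q)=0$. So $D_E$ is an isomorphism, and
$$P=\operatorname{im}(D_X\circ\mathrm{res})\subset G .$$

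Let $y\in G$. Represent it by a class in $H_1(\hat X)$, and let $z$ be the image of that class in $H_1(\hat E)$. Homomorphisms to $\mathbb Q/\mathbb Z$ detect all nonzero elements of $H_1(\hat E,\hat Z)$, so (1) gives
$$
\begin{aligned}
y\in P^\perp&\iff v(z)=0\ \text{ for all } v\in H^1(\hat E,\hat Z;\mathbb Q/\mathbb Z)\\
&\iff z\text{ comes from }H_1(\hat Z).
\end{aligned}
$$
On the other hand, by the definition of $P$,
$$y\in P\iff z\text{ comes from }H_1(\hat Y_a).$$

These two conditions are the same, because $H_1(\hat Y_a)\to H_1(\hat Z)$ is onto. Indeed, $\pi_1(Z)=\mathbb Z^2$ has the two meridians as a basis. By admissibility $\pi_1(\hat Z)=p^m\mathbb Z\oplus p^n\mathbb Z$, and the cores of the annuli of $\hat Y_a$ represent $(p^m,0)$ and $(0,p^n)$. Hence $P=P^\perp$.

### Step 2. Extending the character

Let $\chi$ be as in the theorem. The kernel of $H_1(\hat M)\to H_1(\hat W)$ is $\partial H_2(\hat W,\hat M)$. By (3), each of its elements is the image of $\partial w\in H_1(\hat X)$ for some $w\in H_2(\hat E,\hat X)$. The class of $\partial w$ in $H_1(\hat X,\hat Y_a)$ lies in $P$, so $\chi$ is trivial on this kernel.

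Thus $\chi$ descends to a subgroup of $H_1(\hat W)$. Since $\mu$ is divisible, it extends to a character $\chi'\colon H_1(\hat W)\to\mu$. Since $H_1(\hat W)$ is finitely generated, $\chi'$ takes values in $\mu_N$ for some power $N$ of $q$. Proposition 2, applied to $(W,T)$ and $\chi'$, now gives
$$H_*(\hat W,\hat T;\mathbb Q)=0,\qquad H_*(\hat W,\hat T;K)=0.\tag{4}$$

### Step 3. A bordism with zero intersection forms

The restriction $\theta$ of $\chi'$ to $\hat T$ need not be trivial, as (2) requires. We correct this as follows.

Lift $\theta\colon\mathbb Z^3\to\mu_N\cong\mathbb Z/N$ to a homomorphism to $\mathbb Z$. The kernel of the lift contains a direct summand of rank two. So we can write $\hat T=T^2\times S^1$ with $\theta$ trivial on $H_1(T^2)$. Let $t$ be the class of the last circle.

Let $F$ be a sphere with $2N$ holes, with oriented boundary $\sum_{i=1}^N(c_i-c_i')$. Define $H_1(T^2\times F)\to\mu_N\times\mathcal H$ to be $1\times\psi$ on $H_1(T^2)$, and to send
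$$c_i\mapsto(\theta(t),\psi(t)),\qquad c_i'\mapsto(1,\psi(t)).$$
The only relation in $H_1(F)$ is $\sum c_i=\sum c_i'$. It is respected because $\theta(t)^N=1$.

For each $i$, attach a copy of $(\hat W,\chi'\times h)$ to $T^2\times F$ by identifying $\hat T$ with $T^2\times c_i$. Call the result $V$. The homomorphisms agree on the gluing tori, so they extend over $V$ by the Mayer–Vietoris sequence for $H^1(-;\mu_N\times\mathcal H)$. Then $V$ satisfies (2) with $r=N$.

By (4) and excision, every homology class of $V$, with coefficients in $\mathbb Q$ or in $K$, comes from $T^2\times F$.

- **Over $K$.** A circle factor of $T^2$ has monodromy $g\ne1$. Its chain complex $K\xrightarrow{g-1}K$ is acyclic. By the Künneth formula $H_*(T^2\times F;K)=0$, so $H_2(V;K)=0$.
- **Over $\mathbb Q$.** The map $H_*(\partial F)\to H_*(F)$ is onto. By the Künneth formula, every class in $H_2(V;\mathbb Q)$ comes from $T^2\times\partial F$. Two such classes can be made disjoint by pushing one into a collar.

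Both intersection forms of $V$ are therefore zero. Hence $d(V)=0$ and $\tau(L,\chi)=0$. ∎

## 5. Independence of the choices in $\tau$

For completeness, we check that every $V$ satisfying (2) gives the same value. Let $N$ be a power of $q$, and put $\Pi=\mu_N\times\mathcal H$. Two standard properties of Witt classes of intersection forms hold over both $\mathbb Q$ and $K$.

- *They add under gluing along whole boundary components* (Novikov additivity). Let $S$ be the image in $H_2$ of the homology of the gluing locus. By Mayer–Vietoris and duality, $S^\perp\supset S$ is the image of the homology of the two pieces. Passing to $S^\perp/S$ preserves the Witt class.
- *They vanish on the boundary of a compact oriented 5-manifold over $\Pi$.* By duality, the kernel of the inclusion on $H_2$ is a Lagrangian.

So $d$ defines a homomorphism on the oriented topological bordism group $\Omega_4(B\Pi)$. It vanishes on the image of $\Omega_4$, where the coefficients are untwisted. Since $\Omega_1=\Omega_2=\Omega_3=0$, the Atiyah–Hirzebruch spectral sequence gives an exact sequence
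$$\Omega_4\to\Omega_4(B\Pi)\to H_4(\Pi)=\bigoplus_{j\geq1}H_j(\mu_N)\otimes H_{4-j}(\mathbb Z^3).$$
The last group is killed by $N$. Hence $N\,d$ vanishes on every closed 4-manifold over $\Pi$.

Now take two choices $(V,r,\psi)$ and $(V',r',\psi')$ in (2), and choose $N$ so that both lie over $\Pi$. The linear homeomorphism of $T^3$ that induces $\psi^{-1}\psi'$ preserves orientation. So $r'$ copies of $V$ and $r$ copies of $-V'$ glue to a closed manifold over $\Pi$. It follows that
$$N\big(r'd(V)-r\,d(V')\big)=0 .$$
Since $N$, $r$ and $r'$ are powers of $q$, we get $d(V)\otimes\frac1r=d(V')\otimes\frac1{r'}$ in $L^0(K)\otimes\mathbb Z[1/q]$. ∎
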